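# Fourier–Jacobi models of Langlands quotients and generalized injectivity for metaplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakić and Hanzer determined which Langlands quotients of a $p$-adic metaplectic group have a Whittaker model. We extend their theorem to all Fourier–Jacobi models with respect to a supercuspidal representation, for symplectic and metaplectic groups of all ranks. For every standard module we compute the Langlands parameter of the constituent carrying the model, and we decide exactly when it is a subrepresentation. This determines all failures of generalized injectivity for metaplectic groups. We also obtain the branching law for all pairs of irreducible representations outside finitely many divisors in each Bernstein component.

## 1. Introduction

### 1.1. Previous results

Let $F$ be a non-archimedean local field of characteristic zero and $\psi$ a nontrivial character of $F$.

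Bakić and Hanzer [BH, Theorem 1.1] characterized the $\psi$-generic Langlands quotients of $\mathrm{Mp}_{2n}(F)$ by their inducing data. Atobe [At] gave an equivalent criterion using $L$-functions. Bakić and Hanzer also determined when a standard module with generic quotient reduces.

They observed that *generalized injectivity* fails: the generic constituent of a standard module need not be a subrepresentation. For linear quasi-split groups this property was conjectured in [CS] and proved by Solleveld [So], after Hanzer [H] and Dijols [D]. For $\mathrm{Mp}_{2n}$, I know of no result that identifies the generic constituent of a general standard module or decides when it is a subrepresentation.

A Whittaker model is a Fourier–Jacobi model for the pair $(\mathrm{Mp}_{2n},\mathrm{Sp}_0)$. For general pairs, Atobe [At] proved the Gan–Gross–Prasad conjecture for tempered parameters and for a large class of generic parameters. For parameters of Arthur type there is a conjecture [GGP2], whose existence part was recently proved for Bessel models [CCW]. A branching law for arbitrary irreducible representations is known for general linear groups [Cha]. The results below assume neither genericity nor Arthur type.

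### 1.2. Notation

Let $G_n$ be one of the series $\mathrm{Mp}_{2n}(F)$, $\mathrm{Sp}_{2n}(F)$, and $G'_m$ the other. Representations of metaplectic groups are genuine. Their parabolic induction $\tau\rtimes X$ includes the genuine character $\chi_\psi$ of the Schrödinger model of the Weil representation $\omega_\psi$. As in [BH], the even Weil representation of $\mathrm{Mp}_2$ is then $\psi$-generic and a quotient of $\nu^{1/2}\rtimes1$, where $\nu=|\det|$.

For smooth representations $X$ of $G_n$ and $Y$ of $G'_m$, put
$$\mathcal F(X,Y)=(X\otimes Y\otimes\overline{\omega}_\psi)_H .$$
Here $H$ is the Fourier–Jacobi subgroup of [GGP1, §12], and $\omega_\psi$ denotes its Weil representation twisted by the generic character. Either of $n,m$ may be the larger.

For $\rho$ unitary cuspidal, the segment $\Delta=[x,y]_\rho=\{\rho\nu^x,\dots,\rho\nu^y\}$ has *centre* $(x+y)/2$ and lies on the *line* $\rho\nu^{x+\mathbb Z}$. Its essentially square-integrable representation is $\delta(\Delta)$. On one line, $[x',y']$ *precedes* $[x,y]$ if $x'<x\le y'+1\le y$. Two segments are *linked* if one precedes the other.

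We identify $L$-parameters with multisegments. Thus $\rho\otimes S_{2t+1}$ is the *symmetric* segment $[-t,t]_\rho$, of *radius* $t$. The support $\lambda(\phi)$ is the multiset union of the segments of $\phi$, also viewed as a representation of $W_F$. Each multiset is the support of a unique *unlinked* multisegment, meaning one without linked pairs.

A standard module is
$$I(A;\pi_0)=\delta(A)\rtimes\pi_0,\qquad \delta(A)=\delta(\Delta_1)\times\dots\times\delta(\Delta_k).$$
Here $A=\sum\Delta_i$ has positive, weakly decreasing centres, and $\pi_0$ is irreducible and tempered with parameter $\phi_0$. The Langlands quotient $L(A;\pi_0)$ has parameter $\phi=A+\phi_0+A^\vee$. Put $R=\mathrm{Sym}^2$ if $G=\mathrm{Mp}$, and $R=\wedge^2$ if $G=\mathrm{Sp}$.

**Fix an irreducible supercuspidal representation $\sigma$ of $G'_m$**, with parameter $\phi_\sigma$. Write $\mathcal F(X)=\mathcal F(X,\sigma)$, and call $X$ *$\sigma$-distinguished*, or simply *distinguished*, if $\mathcal F(X)\ne0$.

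For self-dual $\rho$, let $b_\rho(\sigma)$ be the largest $b$ with $\rho\otimes S_b\subset\phi_\sigma$. If there is none, put $b_\rho(\sigma)=-1$ when $\rho$ and $\phi_\sigma$ have the same type (orthogonal or symplectic), and $b_\rho(\sigma)=0$ otherwise. Define
$$\kappa_\rho=\tfrac12 b_\rho(\sigma),\qquad \phi^-=\bigoplus_{\rho\otimes S_b\subset\phi_\sigma}\rho\otimes S_{b-1}.$$

Whether a tempered $\pi_0$ is distinguished is decided by the root numbers in (F4) below. If it is, we show that $\phi_0$ contains $\phi^-$, and we put $\phi_0'=\phi_0-\phi^-$. We also show that $I(A;\pi_0)$ has a distinguished constituent if and only if $\pi_0$ is distinguished. That constituent is unique and is denoted by $\pi^\sharp$.

### 1.3. New results

**Theorem A.** *The representation $L(A;\pi_0)$ is distinguished if and only if $\pi_0$ is distinguished and:*

1. *for $i\neq j$, the segment $\Delta_i$ is linked neither to $\Delta_j$ nor to $\Delta_j^\vee$;*
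2. *no $\Delta_i$ is linked to a segment of $\phi_0'$;*
3. *no $\Delta_i$ contains $\rho\nu^{-\kappa_\rho}$ for a self-dual $\rho$.*

*Suppose $\pi_0$ is distinguished. Let $d$ and $e$ be the orders of the poles of $L(s,R\circ\phi)$ at $1$ and of $L(s,\phi\otimes\phi_\sigma)$ at $\frac12$. Then $d\ge e$, and conditions 1–3 are equivalent to $d=e$.*

A self-dual line is $L=\rho\nu^{\mathbb Z}$ or $\rho\nu^{1/2+\mathbb Z}$, with $\rho$ self-dual. Put $\kappa_L=\kappa_\rho$ if $\rho\nu^{\kappa_\rho}\in L$, and $\kappa_L=\infty$ otherwise.

**Theorem B.** *Suppose $\pi_0$ is distinguished. Let $\mathfrak g$ be the unlinked multisegment with support $\lambda(\phi)-\lambda(\phi^-)$. On each self-dual line $L$, modify $\mathfrak g$ as follows.*

- *List the radii of its symmetric segments in increasing order, with multiplicity. If $\rho\nu^{1/2}\in L$ and an odd number of segments of $A$ begin there, put $-\frac12$ (an empty segment) in front. Call the list $t_1\le t_2\le\cdots$.*
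- *Whenever $t_{2j-1}<\kappa_L$, the entry $t_{2j}$ exists. Replace these two segments by $[-t_{2j-1},t_{2j}]_\rho$ and its dual.*

*Adding $\phi^-$ to the result gives the parameter of $\pi^\sharp$. In its $L$-packet, $\pi^\sharp$ is the unique member whose tempered part is distinguished.*

Let $A^{\rm gen}$ be the unlinked multisegment with the same support as $A$. Call a segment *exceptional* if, for some self-dual $\rho$ with $\kappa_\rho>0$, it contains $\rho\nu^{\kappa_\rho}$ but not $\rho\nu^{-\kappa_\rho}$.

**Theorem C.** *Suppose $\pi_0$ is distinguished. Then $\pi^\sharp$ embeds in $I(A;\pi_0)$ if and only if:*

$(*)$ *For each exceptional segment $[x,y]_\rho$ of $A^{\rm gen}$, some segment of $A^{\rm gen}+\phi_0$ begins at $\rho\nu^{-t}$ with $t\in\{\kappa_\rho,\kappa_\rho+1,\dots,y\}$.*

If $\pi$ has cuspidal support $(\xi_1,\dots,\xi_r;\pi_c)$, put $\mathrm{supp}(\pi)=\{\xi_i,\xi_i^\vee\}$ and call $\pi_c$ its *cuspidal part*. For a representation of finite length, $\mathrm{supp}$ is the union over its constituents.

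**Theorem D.** *Let $\pi,\pi'$ be any irreducible representations of $G_n,G'_m$ with $\nu^{1/2}\mathrm{supp}(\pi)\cap\mathrm{supp}(\pi')=\emptyset$. Then $\mathcal F(\pi,\pi')\ne0$ if and only if $\pi$ is $\pi'_c$-distinguished and $\pi'$ is $\pi_c$-distinguished. Both conditions are decided by Theorem A.*

Pairs that violate this support condition are not treated here.

**The Whittaker case.** Take $G=\mathrm{Mp}$ and $m=0$. Then distinguished means $\psi$-generic, $\phi_\sigma=1$ and $\phi^-=0$. This case of Theorem A is the theorem of Bakić–Hanzer and Atobe. Theorems B and C are new already here, where the exceptional segments are those beginning at $\nu^{1/2}$. For example:

- The generic constituent of $\nu^{1/2}\times\nu^{1/2}\rtimes1$ has parameter $S_2\oplus S_2$. It is neither a subrepresentation nor a quotient.
- Let $\omega_\psi^-$ be the odd Weil representation of $\mathrm{Mp}_2$. The generic constituent of $\delta([\frac12,\frac32])\rtimes\omega_\psi^-$ has parameter $\nu^{1/2}\oplus S_4\oplus\nu^{-1/2}$. It is a subrepresentation.

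A standard module with distinguished quotient is irreducible exactly when $(*)$ holds. This contains [BH, Theorem 3.10 and Proposition 4.2]. For $G=\mathrm{Sp}$ and $m=0$ there are no exceptional segments, so we recover generalized injectivity for symplectic groups.

**Method.** We use Shahidi's method of local coefficients, as in [CS] and [BH]. Friedberg and Goldberg [FG] introduced such coefficients for Bessel models. We compute their orders from the tempered Gan–Gross–Prasad theorem. For Theorem C we combine this with the highest derivatives of Jantzen and Mínguez (see [AM]).

## 2. Results used

We use the local Langlands correspondence of Arthur [Ar] and Gan–Savin [GS], as [BH] does. We also use the Langlands classification, the geometric lemma, the Bernstein decomposition and standard intertwining operators; see [HM, HW] for the metaplectic case.

For general linear groups we use [BZ, Z] and the embedding $\delta(A^{\rm gen})\hookrightarrow\delta(A)$ from [JS]. Write $\varepsilon(V)=\varepsilon(\frac12,V,\psi)$. For a character $\eta$ of a component group, $\eta(U)$ is its value on the element acting by $-1$ on the summand $U$ and by $1$ on the complement.

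**(F1)** If $\pi$ has cuspidal support $(\xi_1,\dots,\xi_r;\pi_c)$, then $\lambda(\phi_\pi)=\lambda(\phi_{\pi_c})+\sum(\xi_i+\xi_i^\vee)$.

**(F2)** The parameter of a supercuspidal representation is a multiplicity-free sum of irreducible summands of its own type. If it contains $\rho\otimes S_b$ with $b\ge2$, then it contains $\rho\otimes S_{b-2}$, and
$$\eta(\rho\otimes S_b)=-\eta(\rho\otimes S_{b-2}),\qquad\eta(0)=1.$$
The only exception is that $\eta(1\otimes S_2)=+1$ for $\mathrm{Mp}$.

**(F3)** Let $\pi_c$ be supercuspidal and $\rho$ unitary cuspidal. The standard operator $J(s):\rho\nu^s\rtimes\pi_c\to\rho^\vee\nu^{-s}\rtimes\pi_c$ is holomorphic and invertible at every real $s$, unless $\rho$ is self-dual and $a=b_\rho(\pi_c)\ge0$. In that case put $s_\rho=(a+1)/2$. The exceptional points are $0$ and $\pm s_\rho$.

- At $0$ there is a simple pole with invertible residue.
- At $\pm s_\rho$ the operator is holomorphic, and the scalar $J(-s)J(s)$ has a simple zero.
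- The representation $\rho\nu^{s_\rho}\rtimes\pi_c$ has length two, and $\ker J(s_\rho)$ is its unique tempered constituent.

For symplectic groups, (F1)–(F3) are due to Mœglin, Harish-Chandra and Silberger; see [X, Si]. For metaplectic groups see [GS], [Che, §4] and [HW].

**(F4)** For irreducible $X,Y$ we have $\dim\mathcal F(X,Y)\le1$ [Su, GGP1]. Consider tempered representations of $\mathrm{Mp}$ and $\mathrm{Sp}$ with enhanced parameters $(M,\eta_M)$ and $(N,\eta_N)$. By [At], their space $\mathcal F$ is nonzero if and only if
$$\eta_M(M')=\varepsilon(M'\otimes N)\varepsilon(M'),\qquad \eta_N(N')=\varepsilon(M\otimes N')\det N'(-1)^{\dim M/2}$$
for all symplectic summands $M'\subset M$ and all even-dimensional orthogonal summands $N'\subset N$.

The *central sign* of a representation of $\mathrm{Mp}$ is the value above $-1$ of its central character, divided by that of the even Weil representation. It equals $\eta_M(M)\varepsilon(M)$ [GS, Theorem 1.4].

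## 3. Heredity

All smooth representations considered lie in finitely many Bernstein blocks. Let $\mathrm{Wh}(\tau)$ denote the Whittaker coinvariants of a representation $\tau$ of $\mathrm{GL}_k$.

**Proposition 1.** *There is an isomorphism*
$$\mathcal F(\tau\rtimes X,Y)\cong\mathrm{Wh}(\tau)\otimes\mathcal F(X,Y),\tag{1}$$
*natural in $\tau$ and $X$ within fixed blocks, in each of the following cases:*

*(a) $Y$ is irreducible and supercuspidal;*

*(b) $\tau$ is irreducible and cuspidal, $Y$ has finite length, and $\tau\nu^{1/2}\notin\mathrm{supp}(Y)$.*

*Moreover, $\mathcal F(\,\cdot\,,\sigma)$ is exact.*

*Proof.* We change ranks by auxiliary inductions, as in [GGP1, MW]. Call a character of $F^\times$ *fresh* if, up to inversion and unramified and quadratic twists, it occurs in no other cuspidal support under discussion. The symbols $\Xi,\Xi',\Xi''$ denote products of fresh characters, all chosen fresh relative to one another. Steps 1 and 2 are symmetric in the two series of groups.

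*Step 1. Suppose $\tau\rtimes X$ and $Y$ have the same rank $\ell$.* We follow the proof of [GGP1, Theorem 16.1]. Let $P$ be the stabilizer of a $k$-dimensional isotropic space $V$. The left side of (1) is the space of $P$-coinvariants of
$$\delta_P^{-1/2}(\tau\boxtimes X)\otimes Y\otimes\overline\omega_\psi.$$

Realize $\overline\omega_\psi$ on Schwartz functions on $V^*$ with values in the Weil representation of rank $\ell-k$. Evaluation at $0$ gives a quotient on which the unipotent radical acts trivially and $\mathrm{GL}_k$ acts by $\overline\chi_\psi\nu^{1/2}$. The kernel is compactly induced from the stabilizer of a nonzero vector, whose $\mathrm{GL}_k$-part is the mirabolic subgroup.

Apply the Bernstein–Zelevinsky filtration to the restriction of $\tau$ to that subgroup. We obtain a natural filtration with pieces numbered $j=0,\dots,k$, where $j=k$ is evaluation at $0$. The piece $j=0$ is a submodule, and its coinvariants are the right side of (1).

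For $j\ge1$, the piece is compactly induced from a group with normal subgroup $\mathrm{GL}_j\ltimes U_j$. Here $U_j$ is the unipotent radical of the $j$-th maximal parabolic, and it acts trivially on every factor except $Y$. On the $U_j$-coinvariants, $\mathrm{GL}_j$ acts through
$$\nu^{c_j}\tau^{(k-j)}\otimes\mathrm{Jac}_j(Y),\qquad c_k=\tfrac12,$$
where $\tau^{(k-j)}$ is the derivative and $\mathrm{Jac}_j$ is the normalized Jacquet module. By Shapiro's lemma and the Hochschild–Serre sequence, all homology of this piece vanishes if the Bernstein centre of $\mathrm{GL}_j$ separates the first factor from the dual of the second.

So (1) holds in equal rank when $\tau=\Xi$, when $Y=\Xi'\rtimes\sigma$, and in case (b).

*Step 2. If $X,Y$ have the same rank and $\chi$ is fresh, then $\mathcal F(X,\chi\rtimes Y)\cong\mathcal F(X,Y)$.* Now $H$ is the stabilizer of a nonzero vector $v$. It has three orbits on the set of lines.

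- The lines outside $v^\perp$ form the open orbit. Its stabilizer is the smaller symplectic group, so it contributes $\mathcal F(X,Y)$.
- The line $Fv$ contributes no homology. The centre of the Heisenberg group acts trivially on the fibre and nontrivially on $\overline\omega_\psi$.
- The remaining orbit is that of a line $Fw$ in the smaller symplectic space. First take coinvariants under the subgroup $Fw$ of the Heisenberg group. This replaces $\overline\omega_\psi$ by its evaluation at $0$. Then $U_1$ acts only on $X$, and $\mathrm{GL}_1$ acts through a twist of $\chi\otimes\mathrm{Jac}_1(X)$. As $\chi$ is fresh, all homology vanishes.

*Step 3. Arbitrary ranks.* Step 1 lets us equalize two ranks. Step 2 followed by Step 1 raises both by one. Hence $\mathcal F(X,Y)\cong\mathcal F(\Xi\rtimes X,\Xi'\rtimes Y)$ whenever the two induced representations have equal rank. Since $\Xi\times\tau\cong\tau\times\Xi$ naturally, for suitable sizes we obtain
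$$\begin{aligned}\mathcal F(\tau\rtimes X,Y)&\cong\mathcal F(\tau\times\Xi\rtimes X,\Xi'\rtimes Y)\cong\mathrm{Wh}(\tau)\otimes\mathcal F(\Xi\rtimes X,\Xi'\rtimes Y)\\&\cong\mathrm{Wh}(\tau)\otimes\mathcal F(\Xi''\times\Xi\rtimes X,\Xi'\rtimes Y)\cong\mathrm{Wh}(\tau)\otimes\mathcal F(X,Y).\end{aligned}$$

For exactness, (1) lets us assume $n\ge m$. Then $\mathcal F$ is a functor of unipotent coinvariants followed by $W\mapsto(W\otimes\sigma)_{\mathrm{Sp}_{2m}}$. Both are exact, the second because $\sigma$ is projective. ∎

Together with multiplicity one, this gives the following.

**Corollary 2.** *There is exactly one distinguished irreducible representation with cuspidal support $(\xi_1,\dots,\xi_r;\pi_c)$ if $\pi_c$ is distinguished, and none otherwise. The module $I(A;\pi_0)$ is distinguished if and only if $\pi_0$ is. In that case its distinguished constituent occurs once.*

We will use one consequence of exactness twice:

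$(\dagger)$ If $W'\subset W$ and $\dim\mathcal F(W')=\dim\mathcal F(W)=1$, then every distinguished irreducible submodule of $W$ lies in $W'$.

## 4. Distinguished tempered representations

For a tempered parameter $\phi$, let $p_\rho(\phi)$ be the number of summands $\rho\otimes S_a$ with $a$ even, counted with multiplicity.

**Lemma 3.** *Let $\pi$ be irreducible, tempered and distinguished, with parameter $\phi$. Let its cuspidal part $\pi_c$ have parameter $\phi_c$.*

*(a) Every irreducible summand of $\phi^-$ has odd multiplicity in $\phi$.*

*(b) If $\rho\otimes S_1\subset\phi_\sigma$, then $p_\rho(\phi)\equiv p_\rho(\phi_c)\pmod2$.*

*(c) For self-dual $\rho$, put $a=b_\rho(\pi_c)$ and $b=b_\rho(\sigma)$. Then $a=b\pm1$. If $a\ge0$, the tempered constituent of $\rho\nu^{(a+1)/2}\rtimes\pi_c$ is distinguished if and only if $a=b+1$.*

*Proof.* For any tempered parameter $\phi$ of $G_n$ and any summand $U\subset\phi_\sigma$, put $E(\phi,U)=\varepsilon(\phi\otimes U)\det U(-1)^n$.

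If $G=\mathrm{Sp}$, put $\beta(U)=\eta_\sigma(U)\varepsilon(U)$; here every $U$ has even dimension. If $G=\mathrm{Mp}$, extend $\eta_\sigma$ multiplicatively to a function $\beta$ on all summands by setting $\beta(\phi_\sigma)=1$. By (F4), the packet of $\phi$ has a distinguished member if and only if there is a sign $z$ with
$$E(\phi,U)\,z^{\dim U}=\beta(U)\quad\text{for all }U.\tag{2}$$
That member is unique. If $G=\mathrm{Mp}$, then $z=\varepsilon(\phi\otimes\phi_\sigma)$ is its central sign.

The definition of Weil–Deligne root numbers and the Clebsch–Gordan formula give
$$\varepsilon(\phi\otimes\rho\otimes S_b)=\varepsilon(\lambda(\phi)\otimes\rho)^b(-1)^{r_{\rho,b}(\phi)},\qquad r_{\rho,b}(\phi)=\sum_{\substack{\rho\otimes S_a\subset\phi\\ a+b\text{ odd}}}\min(a,b),\tag{3}$$
with summands counted with multiplicity. Indeed, $r_{\rho,b}$ counts the summands $1\otimes S_{2j}$ of the tensor product. Each contributes $-1$ to the monodromy factor, and the other contributions have product $1$.

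(a) We have $\varepsilon(\lambda(\phi)\otimes\rho)^2=\det\rho(-1)^{\dim\phi}$. Let $\mu$ be the multiplicity of $\rho\otimes S_{b-1}$ in $\phi$. Then (3) and (F2) give
$$\frac{E(\phi,\rho\otimes S_b)}{E(\phi,\rho\otimes S_{b-2})}=(-1)^\mu\det\rho(-1)^{\dim\phi},\qquad\frac{\beta(\rho\otimes S_b)}{\beta(\rho\otimes S_{b-2})}=-\det\rho(-1)^{\dim\phi}.$$
In the second formula, $\varepsilon(1\otimes S_2)=-1$ cancels the exception in (F2). By (2), $\mu$ is odd.

(b) Suppose $\lambda(\phi)=\lambda(\phi_c)+\theta+\theta^\vee$. For $U=\rho\otimes S_b$, formula (3) gives
$$E(\phi,U)=E(\phi_c,U)\det\theta(-1)^{\dim U}(-1)^{r_{\rho,b}(\phi)-r_{\rho,b}(\phi_c)}.\tag{4}$$
Both $\pi$ and $\pi_c$ are distinguished. For $\mathrm{Mp}$, their central signs differ by $\det\theta(-1)$. So (2) shows that $r_{\rho,b}(\phi)-r_{\rho,b}(\phi_c)$ is even. Take $b=1$.

(c) The integers $a,b\ge-1$ have opposite parity. Part (a), applied to the pair $(\pi_c,\sigma)$ in both orders, gives $a\ge b-1$ and $b\ge a-1$.

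By (F1), the tempered constituent has parameter $\phi_1=\phi_c-\rho\otimes S_a+\rho\otimes S_{a+2}$. If $a=b-1$, it is not distinguished, by (a) when $a\ge1$ and by (b) when $a=0$.

Suppose $a=b+1$. Then $\phi_1$ and $\phi_c$ have the same numbers $r_{\rho',b'}$ for all $\rho'\otimes S_{b'}\subset\phi_\sigma$. By (2) and (4), the packet of $\phi_1$ has a distinguished member $\pi_1$. Let $\pi_{1,c}$ be its cuspidal part.

For each self-dual $\rho'$, both $b_{\rho'}(\pi_c)$ and $b_{\rho'}(\pi_{1,c})$ belong to $\{b'-1,b'+1\}$, where $b'=b_{\rho'}(\sigma)$. They are equal in every case:

- If $b'=-1$, both are $0$.
- If $b'$ is even, the choice is determined by the parity of the multiplicity of $\rho'$ in $\lambda(\phi_1)$.
- If $b'$ is odd and positive, the choice is determined by the parity of $p_{\rho'}(\phi_1)=p_{\rho'}(\phi_c)$, by (b).

By (F2), the distinguished representations $\pi_c$ and $\pi_{1,c}$ have the same parameter, so they are equal. By (F1), $\pi_1$ has cuspidal support $(\rho\nu^{(a+1)/2};\pi_c)$. It is therefore the tempered constituent. ∎

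## 5. The order of an intertwining operator

Let $\mathcal O$ be the ring of germs of holomorphic functions at $s=0$. Let $\tau$ be irreducible and generic, and $X$ irreducible and distinguished. Regard $\tau\nu^s\rtimes X$ as a representation over $\mathcal O$. By Proposition 1, its space $\mathcal F$ is free of rank one. So the standard operator
$$J(s):\tau\nu^s\rtimes X\to\tau^\vee\nu^{-s}\rtimes X$$
acts on $\mathcal F$ by a meromorphic germ, well defined up to a unit. Let $o(\tau,X)$ be its order at $0$. If $J$ is holomorphic at $0$, then $o(\tau,X)\ge0$. By exactness, equality then holds if and only if the image of $J(0)$ is distinguished.

**Proposition 4.** *We have*
$$o(\tau,X)=\operatorname{ord}_{s=0}\frac{\gamma(s+\frac12,\tau\otimes\phi_\sigma)}{\gamma(s,\tau\otimes\phi_X)\,\gamma(2s,R\circ\tau)}.\tag{5}$$

*Proof.* Embed $\tau$ and $X$ in representations induced from cuspidal ones. These embeddings induce isomorphisms on $\mathrm{Wh}$ and on $\mathcal F$. Factor $J$ into rank-one operators.

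By [Sh], the operator $\xi\nu^s\times\xi'\to\xi'\times\xi\nu^s$ acts on $\mathrm{Wh}$ by $\gamma(s,\xi\otimes\xi'^\vee)^{-1}$, up to a unit. By naturality of (1), its induction acts on $\mathcal F$ in the same way. By (F1), the right side of (5) has the corresponding factorization. It remains to treat $X=\pi_c$ supercuspidal and $\tau=\rho\nu^x$ with $x$ real.

If $\rho$ is not self-dual, both sides are zero. Otherwise, let $a,b$ be as in Lemma 3(c). In the following lists of real zeros and poles, $u$ is positive and all orders are one.

- The function $\gamma(s+\frac12,\rho\otimes\phi_\sigma)$ has a zero at $-u$ and a pole at $u$, for $u=\frac b2,\frac b2-1,\dots$.
- The function $\gamma(s,\rho\otimes\phi_c)\gamma(2s,R\circ\rho)$ has poles at $u=\frac{a+1}2,\frac{a-1}2,\dots$. It has zeros at $-u$ for $u=\frac{a-1}2,\frac{a-3}2,\dots$, and at $0$ if $a\ge0$.

If $a=-1$, then $b=0$ and the quotient has no real zeros or poles. This agrees with (F3).

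If $a\ge0$, the quotient has a simple pole at $0$ and one simple zero. That zero is at $s_\rho$ when $a=b+1$, and at $-s_\rho$ when $a=b-1$. By (F3), the left side of (5) is $-1$ at $0$ and vanishes away from $0,\pm s_\rho$. Its values at $\pm s_\rho$ are nonnegative with sum $1$. The value at $s_\rho$ is $1$ exactly when $\ker J(s_\rho)$ is distinguished. By Lemma 3(c), this means $a=b+1$. ∎

## 6. Proof of Theorem A

By Corollary 2 we may assume that $\pi_0$ is distinguished. Group segments with equal centres, so that $\delta(A)=\tau_1\times\dots\times\tau_l$ with centres $u_1>\dots>u_l>0$. Twist $\tau_i$ by $\nu^{u_is}$. The long intertwining operator is holomorphic at $s=0$, where its image is $L(A;\pi_0)$. So its order on $\mathcal F$ is nonnegative, and is zero exactly when $L(A;\pi_0)$ is distinguished.

Factor this operator and apply Proposition 4 and [Sh]. We get the reciprocal gamma factors of the part of $R\circ\phi$ with positive centres, together with the factors $\gamma(u_is+\frac12,\tau_i\otimes\phi_\sigma)$. If $V$ has positive centres, $L(s,V)$ is regular at $0$. The pole of $\gamma(s,V)$ at $0$ therefore has the same order as the pole of $L(s,V^\vee)$ at $1$. Hence the order of the long operator on $\mathcal F$ is $d-e$.

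We now count. For segments $\Gamma,\Delta$, the function $L(s,\Gamma\otimes\Delta^\vee)$ has a pole at $1$ exactly when $\Gamma$ precedes $\Delta$, and this pole is simple.

Let $\Delta=[x,y]_\rho\in A$. Decomposing $\mathrm{Sym}^2$ and $\wedge^2$ of $S_{y-x+1}$ shows that $L(s,R\circ\Delta^\vee)$ has a pole at $1$ exactly when
$$\rho\cong\rho^\vee,\qquad x\in\kappa_\rho+\mathbb Z,\qquad x\le\tfrac12.\tag{6}$$
This pole is again simple. Thus $d$ is the sum of the following four numbers:

- the number of pairs $i<j$ with $\Delta_i,\Delta_j$ linked;
- the number of pairs $i<j$ with $\Delta_i,\Delta_j^\vee$ linked;
- the number of linked pairs between $A$ and $\phi_0$;
- the number of segments of $A$ satisfying (6).

A summand $\rho\otimes S_{2u}\subset\phi_\sigma$ and a segment $[x,y]_\rho\in A$ contribute $1$ to $e$ exactly when $x\equiv u \pmod{\mathbb Z}$ and $-u<x\le u\le y$. The corresponding segment $[1-u,u-1]_\rho$ of $\phi^-$ precedes $[x,y]_\rho$ exactly when $1-u<x\le u\le y$. The two conditions differ only when $x=1-u$, and then $u\le y$ is automatic.

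By (F2), $u$ runs through the positive numbers $\kappa_\rho,\kappa_\rho-1,\dots$. So $e$ counts the linked pairs between $A$ and $\phi^-$, together with the segments satisfying (6) for which $x>-\kappa_\rho$.

The other segments satisfying (6) are exactly those containing $\rho\nu^{-\kappa_\rho}$. Therefore $d-e$ is the total number of violations of conditions 1–3. ∎

## 7. Proof of Theorem B

We first record a parity invariant. Let $L=\rho\nu^{1/2+\mathbb Z}$ be self-dual with $\kappa_L>0$. Count the occurrences of $\rho\nu^{1/2}$ in $\phi=A+\phi_0+A^\vee$. A segment of $A$ containing $\rho\nu^{-1/2}$ contributes two. Hence
$$\#\{\Delta\in A\text{ beginning at }\rho\nu^{1/2}\}\equiv \operatorname{mult}(\rho\nu^{1/2},\lambda(\phi))-p_\rho(\phi_c)\pmod2.\tag{7}$$
Here we replaced $p_\rho(\phi_0)$ by $p_\rho(\phi_c)$. For finite $\kappa_L$ this is Lemma 3(b). For $\kappa_L=\infty$ both numbers are even, because the symmetric segments on $L$ have type opposite to that of $\phi_0$. The right side of (7) depends only on the cuspidal support.

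Write $\pi^\sharp=L(A^\sharp;\pi_0^\sharp)$, and let $\mathfrak m$ be its parameter minus $\phi^-$. By (F1), $\mathfrak m$ has the same support as $\mathfrak g$.

By Theorem A, the only linked pairs in $\mathfrak m$ consist of a segment $\Delta\in A^\sharp$ and its own dual. For such a pair, $\Delta=[-t,t']_\rho$ lies on a self-dual line $L$, with $-\frac12\le t<t'$ and $t<\kappa_L$. The intersection and union of the pair are symmetric, with radii $t$ and $t'$.

Any other segment $\Gamma$ of $\mathfrak m$ is linked to neither $\Delta$ nor $\Delta^\vee$. If it contains one of them, it must contain both. Otherwise it is contained in, or separated from, each of them; *separated* means disjoint and not adjacent. In all cases, $\Gamma$ is linked to neither their union nor their intersection. Replacing the linked pairs one at a time by union and intersection therefore turns $\mathfrak m$ into $\mathfrak g$.

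Suppose $\Gamma$ lies on $L$ and is symmetric or belongs to another linked pair. Then it is separated from neither $\Delta$ nor $\Delta^\vee$. So it contains their union or lies in their intersection. Thus the open intervals $(t,t')$ of different linked pairs are disjoint, and contain no radius of a symmetric segment of $\mathfrak m$ on $L$.

Each symmetric segment of $\mathfrak m$ with radius $t<\kappa_L$ has even multiplicity. This follows from Lemma 3(a) if $\kappa_L$ is finite, and from its type otherwise. Group these radii into pairs $(t,t)$. The increasing list of all radii now begins with the pairs $(t,t')$ and $(t,t)$, one after another, and its remaining entries are at least $\kappa_L$.

The entry $-\frac12$ occurs at most once, namely when a segment of $A^\sharp$ begins at $\rho\nu^{1/2}$. If $\kappa_L>0$, then (7) shows that this happens exactly when an odd number of segments of $A$ begin there. If $\kappa_L\le0$, there are no linked pairs and the recipe changes nothing. So the recipe recovers $\mathfrak m$ from $\mathfrak g$. The last assertion follows from Corollary 2 and (F4). ∎

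## 8. Proof of Theorem C

### 8.1. Derivatives of distinguished representations

Let $X$ be irreducible and distinguished. Let $\mu_X(\xi)$ be the multiplicity of $\xi$ in $\lambda(\phi_X)-\lambda(\phi^-)$. For $\xi=\rho\nu^z$ with $z>0$, put
$$w_X(\xi)=\mu_X(\xi)-\mu_X(\xi\nu)-\iota(\xi),$$
where $\iota(\xi)=1$ if $\rho$ is self-dual and $z=\kappa_\rho$, and $\iota(\xi)=0$ otherwise.

For a set $\Sigma$ of cuspidal representations, call $X$ *$\Sigma$-reduced* if there is no embedding $X\hookrightarrow\xi\rtimes Y$ with $\xi\in\Sigma$. Equivalently, no Jacquet module of $X$ has a constituent $\xi\otimes Y$ with $\xi\in\Sigma$.

**Lemma 5.** *(a) Let $\Sigma$ consist of cuspidal representations with positive exponents. Suppose $X$ is $\Sigma$-reduced, and $\tau$ is irreducible and generic with cuspidal support $\xi_1,\dots,\xi_r\in\Sigma$. Then $\sum_i w_X(\xi_i)\le0$. Equality holds if $\tau\rtimes X$ has a distinguished irreducible submodule.*

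*(b) Let $\xi$ have positive exponent. The largest $k$ for which $X$ embeds in some $\xi^{\times k}\rtimes Y$ is $\max(0,w_X(\xi))$.*

*Proof.* (a) The order of $\gamma(s,\xi^\vee\otimes V)$ at $0$ is the multiplicity of $\xi$ in $\lambda(V)$ minus that of $\xi\nu$. Let $\xi=\rho\nu^z$ with $z>0$.

The factor $\gamma(s+\frac12,\xi^\vee\otimes\phi_\sigma)$ has order $1$ if $z\in\{\kappa_\rho,\kappa_\rho-1,\dots\}$, and order $0$ otherwise. The factor $\gamma(s,\xi^\vee\otimes\phi^-)$ has the same order, except at $z=\kappa_\rho$, where its order is $0$. Finally, $\gamma(2s,R\circ\tau^\vee)$ has order $0$, since all exponents in its support are negative. Proposition 4 gives
$$o(\tau^\vee,X)=-\sum_i w_X(\xi_i).$$

Apply the geometric lemma to $\tau\rtimes X$ and to $\tau^\vee\rtimes X$, along the inducing parabolic. In each Jacquet module, the only term whose $\mathrm{GL}$-factor is supported in $\Sigma$ is one copy of $\tau\otimes X$. Every other term involves a negative exponent or a proper Jacquet module of $X$. By Frobenius reciprocity, $\tau\rtimes X$ has a unique irreducible submodule.

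For $\tau^\vee\nu^s\rtimes X$ this term comes from the open cell. At $s=0$ the Bernstein centre separates it from the other terms, so it is a direct summand over $\mathcal O$. Under Frobenius reciprocity, projection onto it is the standard intertwining operator. That operator is thus holomorphic and nonzero at $0$, which gives $o(\tau^\vee,X)\ge0$. Its image contains the unique irreducible submodule of $\tau\rtimes X$. If that submodule is distinguished, then $o(\tau^\vee,X)=0$.

(b) Take $k$ maximal and $Y$ irreducible. Then $Y$ is distinguished and $\{\xi\}$-reduced, and $w_Y(\xi)=w_X(\xi)-k$. If $k=0$, part (a) with $\tau=\xi$ gives $w_X(\xi)\le0$. If $k>0$, part (a) with $\tau=\xi^{\times k}$ gives $w_Y(\xi)=0$. ∎

The segments of $A^{\rm gen}$ have positive centres, and $I(A^{\rm gen};\pi_0)\subset I(A;\pi_0)$. By $(\dagger)$, **we may assume that $A$ is unlinked**. The factors of $\delta(A)$ then commute. Write $I=I(A;\pi_0)$.

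### 8.2. Necessity

Suppose that $\pi^\sharp\hookrightarrow I$ and that $(*)$ fails for $[x,y]_\rho$. Put $\Sigma=[\kappa_\rho,y]_\rho$, and let $B$ consist of the segments of $A$ that end in $\Sigma$.

Move $\delta(B)$ to the left and embed it in the product of its cuspidal support, in decreasing order. Passing to irreducible subquotients gives
$$\pi^\sharp\hookrightarrow\tau\rtimes X,$$
where $\tau$ has cuspidal support $\sum_{\Delta\in B}(\Delta\cap\Sigma)$. This support contains $\rho\nu^{\kappa_\rho}$. By Proposition 1, $\tau$ is generic and $X$ is distinguished.

On this line, at exponents at least $\kappa_\rho$, the function $\mu_X$ counts the support of
$$(A-B)+\phi_0'+A^\vee.$$
No segment of this multisegment ends in $\Sigma$, by the definition of $B$ and the failure of $(*)$. So $\mu_X(\xi)\le\mu_X(\xi\nu)$ for $\xi\in\Sigma$. Hence $w_X\le0$ on $\Sigma$, and $w_X(\rho\nu^{\kappa_\rho})<0$.

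By Lemma 5(b), $X$ is $\Sigma$-reduced. The sum in Lemma 5(a) is strictly negative, contradicting its equality statement.

### 8.3. Sufficiency

Assume $(*)$. We use induction on the rank. There is nothing to prove if $A$ is empty.

*Choice of an endpoint.* Fix a line $L$ containing a segment of $A$. If $A$ has exceptional segments on $L$, let $y$ be the least of their right endpoints, and choose $t\le y$ as in $(*)$. Choose a right endpoint $\xi=\rho\nu^z$ of a segment of $A$ on $L$ as follows.

1. There is no exceptional segment on $L$. Take any right endpoint.
2. There is one, and some segment ends at $z\ne y$. Take that $z$.
3. All segments on $L$ end at $y$, and $t<y$. Take $z=y$.
4. All end at $y$, and $t=y=\kappa_\rho$. Take $z=y$.
5. All end at $y$, and $t=y>\kappa_\rho$. Take $z=y$.

Always $z>0$. Let $k$ be the number of segments of $A$ ending at $\xi$. Remove $\xi$ from each of them to get $A'$, which is still unlinked. Since $\xi$ commutes with $\delta(\Delta)$ whenever $\xi\in\Delta$, we have
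$$\delta(A)\hookrightarrow\xi^{\times k}\times\delta(A').$$

No segment of $A+\phi_0'+A^\vee$ begins at $\xi\nu$, because $A$ is unlinked and $z>0$. Therefore
$$w_{\pi^\sharp}(\xi)=k+j-\iota(\xi),$$
where $j$ is the number of segments of $\phi_0'+A^\vee$ ending at $\xi$.

A segment of $A$ ending at $\rho\nu^{\kappa_\rho}$ is exceptional. So $\iota(\xi)=0$ except in case 4. In cases 4 and 5, the segment beginning at $\rho\nu^{-y}$ cannot belong to $A$, since it would have centre zero. It is therefore $[-y,y]_\rho\in\phi_0$. As $y\ge\kappa_\rho$, it belongs to $\phi_0'$, and so $j\ge1$.

Put $h=k$ in cases 1–4, and $h=k+1$ in case 5. We have shown that
$$w_{\pi^\sharp}(\xi)\ge h.\tag{8}$$

*The tempered factor.* In cases 1–4, put $\pi_1=\pi_0$. In case 5 we have $w_{\pi_0}(\xi)\ge1$. By Lemma 5(b), $\pi_0\hookrightarrow\xi\rtimes\pi_1$ with $\pi_1$ irreducible and distinguished.

Apply Theorem B to the standard module of this $\pi_1$. Its multisegment $\mathfrak g$ is $\phi_0'$ with one radius $y$ replaced by $y-1\ge\kappa_\rho$. Since $y\ne\frac12$, formula (7) shows that no entry $-\frac12$ is added on any line $L'$ with $\kappa_{L'}>0$. The radii below $\kappa_{L'}$ still have even multiplicities, so the recipe changes nothing. Thus $\pi_1$ is tempered, and its parameter is $\phi_0$ with one $[-y,y]_\rho$ replaced by $[1-y,y-1]_\rho$. In this case $\xi$ also commutes with $\delta(A)$.

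In every case we now have
$$I\hookrightarrow\xi^{\times h}\rtimes W,\qquad W=\delta(A')\rtimes\pi_1.\tag{9}$$

*Condition $(*)$ persists.* Shortening creates no exceptional segment and removes no negative left endpoint. In cases 1 and 4, $A'$ has no exceptional segment on $L$. In cases 2 and 3, the same $t$ works for all exceptional segments on $L$. In case 5, $t=y-1$ works. Other lines are unchanged.

*Return to a standard module.* All centres in $A'$ exceed $-\frac12$. Write $A'=A_++A_0+B^\vee$, where $A_+$ and $B$ have positive centres and $A_0$ has centres zero. Let $\pi_2$ be the distinguished irreducible summand of the unitary tempered representation $\delta(A_0)\rtimes\pi_1$.

If $B$ is nonempty, then $2z\notin\mathbb Z$ and $B$ is unlinked and lies on $L^\vee\ne L$. Theorem A shows that $L(B;\pi_2)$ is distinguished. So the intertwining map $\delta(B)\rtimes\pi_2\to\delta(B^\vee)\rtimes\pi_2$ induces an isomorphism on $\mathcal F$. Whether or not $B$ is empty, we obtain a map
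$$I'=\delta(A_+)\times\delta(B)\rtimes\pi_2\longrightarrow W$$
that induces an isomorphism on $\mathcal F$.

The centres in $B$ are less than $\frac12$, so no segment of $A_+$ precedes one of $B$. Hence $I'$ is a standard module. It satisfies $(*)$, because $B$ lies on no self-dual line and the segments of $A_0$ have moved into the tempered parameter. By induction, its distinguished constituent $Y$ embeds in $I'$. The composite $Y\to W$ is nonzero on $\mathcal F$, so it is injective.

*Conclusion.* By (8) and Lemma 5(b), $\pi^\sharp\hookrightarrow\xi^{\times h}\rtimes Y'$ for some irreducible distinguished $Y'$. The representations $Y$ and $Y'$ have the same cuspidal support, so they are equal by Corollary 2. Thus $\pi^\sharp$ embeds in $\xi^{\times h}\rtimes W$, whose space $\mathcal F$ is one-dimensional. By (9) and $(\dagger)$, it embeds in $I$. ∎

## 9. Proof of Theorem D

Let $X,Y$ be irreducible, with the cuspidal supports of $\pi,\pi'$ respectively, and suppose $\mathcal F(X,Y)\ne0$. Choose a surjection $\Pi=\xi_1\times\dots\times\xi_r\rtimes\pi_c\to X$. By right exactness and repeated use of Proposition 1(b),
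$$0\ne\mathcal F(\Pi,Y)\cong\mathcal F(\pi_c,Y).$$
The support hypothesis is symmetric in $\pi$ and $\pi'$, because both supports are stable under duality. So $\mathcal F(X,\pi_c')\ne0$ as well. This proves necessity.

Conversely, suppose $\pi$ is $\pi'_c$-distinguished and $\pi'$ is $\pi_c$-distinguished. Let $\Pi,\Pi'$ be induced from their cuspidal supports. By Proposition 1 and Corollary 2,
$$\mathcal F(\Pi,\Pi')\cong\mathcal F(\pi_c,\pi_c')\ne0.$$
By right exactness, some irreducible constituents $X$ of $\Pi$ and $Y$ of $\Pi'$ satisfy $\mathcal F(X,Y)\ne0$. By the first paragraph, $X$ is $\pi'_c$-distinguished and $Y$ is $\pi_c$-distinguished. The uniqueness in Corollary 2 gives $X=\pi$ and $Y=\pi'$. ∎
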